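\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb C}

\title[A short construction of vertical Fatou disks]{A short construction of vertical Fatou disks converging to the Julia set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Near a super-attracting invariant fiber of a polynomial skew-product, the orbit of every vertical disk meets a fattened Fatou component, by a theorem of Lilov. Peters and Vivas showed that this fails for fibers that are only attracting: the orbit of a vertical disk can accumulate at a repelling fixed point of the fiber and avoid all fattened components.

We give a short proof of their theorem, using the map $(t,z)\mapsto (t/2,\,2z(1-z)^5+3t/2)$. It rests on one elementary estimate, and needs neither a Koenigs-type theorem for skew-products nor a degeneracy condition on the coefficients. The same estimate shows that the disk lies in the Julia set.
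\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the orbits of vertical disks under polynomial skew-products
$$
F(t,z)=(f(t),g(t,z)).
$$
Suppose that $f(0)=0$ and $|f'(0)|<1$. The fiber $\{t=0\}$ is then invariant and attracting, and $F$ acts on it by the polynomial $p=g(0,\cdot)$. A Fatou component of $F$ that contains a Fatou component of $p$ is called \emph{fattened}. In the super-attracting case Lilov \cite{Lilov} excluded wandering Fatou components near the fiber, by proving that every nearby vertical disk has a forward image that meets a fattened component.

Peters and Vivas \cite{PV} found that this statement about disks is false when $f'(0)\neq0$. Their examples have the form
$$
F(t,z)=(\alpha t,\;p(z)+q(t)),\qquad 0<\alpha<1,
$$
with $p$ and $q$ polynomials.

\begin{thm}[Peters--Vivas]\label{thm:PV}
For a suitable triple $(\alpha,p,q)$, the forward orbit of some vertical holomorphic disk accumulates at a point $(0,z_*)$, with $z_*$ a repelling fixed point of $p$.
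\end{thm}

We prove Theorem \ref{thm:PV} in the following explicit form, which includes the further properties that Peters and Vivas establish for their disks.

\begin{thm}\label{thm:main}
Let
\begin{equation}\label{eq:map}
F(t,z)=\Big(\frac t2,\;p(z)+\frac{3t}{2}\Big),\qquad p(z)=2z(1-z)^5,
\end{equation}
so that $0$ is a repelling fixed point of $p$. There is an open disk $D$ in a fiber $\{t=t_*\}$, $t_*\ne0$, with the following properties.
\begin{enumerate}[(i)]
\item A subsequence of the iterates $F^m$ converges to $(0,0)$ uniformly on $D$.
\item $D$ is a Fatou disk, and its orbit accumulates only on the Julia set of $p$ in the invariant fiber.
\item $D$ and all its forward images lie in the Julia set of $F$. In particular they meet no fattened Fatou component.
\end{enumerate}
\end{thm}

Section 2 reviews earlier work and explains where the simplification comes from. Section 3 contains the estimate. In Section 4 we deduce (i) and (ii), and with them Theorem \ref{thm:PV}. Section 5 proves (iii). Apart from standard complex analysis, the only result we use is the classical linearization theorem in one variable.

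\section{Background}

A family of holomorphic maps to $\CC^2$ is \emph{normal} if each sequence in it has a subsequence that converges locally uniformly, to a holomorphic map or to infinity. The \emph{Fatou set} of $F$ consists of the points near which the iterates are normal, and its complement is the \emph{Julia set}. If a point of the Fatou set has a bounded orbit, then no subsequence of the iterates tends to infinity near it, so the iterates are uniformly bounded on a neighborhood of the point. A \emph{Fatou disk} is a holomorphic disk on which the restricted iterates are normal. It need not meet the Fatou set.

Wandering Fatou components occur near parabolic invariant fibers, as shown by Astorg, Buff, Dujardin, Peters and Raissy \cite{ABDPR}. Near attracting fibers they have been excluded for subhyperbolic $p$ by Peters and Smit \cite{PS}, for sufficiently strong attraction by Ji \cite{Ji}, and for unicritical maps by Ji and Shen \cite{JS}. Vivas \cite{Vivas} adapted the construction of \cite{PV} to parabolic skew-products. To our knowledge, the proof in \cite{PV} has remained the only proof of Theorem \ref{thm:PV}.

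The mechanism that we use is due to Peters and Vivas. A multiple critical point of $p$ lands on a repelling fixed point of multiplier $\lambda$, and one imposes the resonance $\alpha=1/\lambda$. One then finds disks $D_n$ about the critical point, in fibers $\{t=\lambda^{-n}w_0\}$, such that $F^n(D_n)\subset D_{2n}$. Most of \cite{PV} is spent on the return of the center of $D_n$. A Koenigs-type theorem for skew-products shows that the returns converge. A second-order expansion then shows that the error is $O(|\lambda|^{-(2-\epsilon)n})$, provided that the coefficients of $F$ satisfy a degeneracy condition. A more general Koenigs-type theorem is proved in \cite{PS}.

Two observations remove both steps. First, if the critical point has local degree five, then an error $O(|\lambda|^{-n})$ is small enough, so no degeneracy is needed. Second, no limit map has to be constructed. In the coordinate $z+t$, the orbit of each point of $D_n$ can be compared directly with an orbit of $p$. The comparison is a discrete Gronwall estimate, of a kind familiar from binding arguments (see for instance \cite[Section 2]{JS}). As in \cite{Vivas}, we let the critical point land on the fixed point in a single step.

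\section{A shadowing estimate}

We start from the following classical theorem, see \cite[Section 8]{Milnor}.

\begin{thm}[Koenigs, Poincar\'e]
If $p$ is a polynomial with $p(0)=0$ and $p'(0)=\lambda$, where $|\lambda|>1$, then there is an entire function $\Phi$ with $\Phi(0)=0$, $\Phi'(0)=1$ and $\Phi(\lambda w)=p(\Phi(w))$.
\end{thm}

From now on $F$ and $p$ are given by \eqref{eq:map}, so that
$$
\Phi(2w)=p(\Phi(w)).
$$
If $\Phi$ omitted the value $1$, it would also omit the solutions of $p(z)=1$. These differ from $1$, so this would contradict Picard's theorem. We can therefore fix $w_0$ with
$$
\Phi(w_0)=1.
$$
Note that $w_0\neq0$. All constants below, including those in $O(\cdot)$, depend only on $w_0$ unless we say otherwise.

\begin{lemma}\label{lem:shadow}
There is a constant $C$ such that the following holds for all large $n$. If $|w-w_0|\le1$ and $|z-1|^5\le4^{-n}$, then the orbit $(t_j,z_j)=F^j(2^{-n}w,z)$ satisfies
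$$
|z_j-\Phi(2^{j-n}w)|\le C\,2^{-n}\qquad\text{for }1\le j\le n.
$$
\end{lemma}

\begin{proof}
Put $x_j=\Phi(2^{j-n}w)$ and $e_j=z_j+t_j-x_j$. We have
$$
t_j=2^{-n-j}w,\qquad x_{j+1}=p(x_j),\qquad z_{j+1}+t_{j+1}=p(z_j)+2t_j.
$$
Since $p(z)=O(4^{-n})$ and $\Phi(2t_0)=2t_0+O(|t_0|^2)$, the first error is
$$
e_1=p(z)+2t_0-\Phi(2t_0)=O(4^{-n}).
$$
Now let $1\le j<n$, and suppose that $|e_j|\le2^{j-n}$. Then $x_j$, $t_j$ and hence $z_j$ are all $O(2^{j-n})$, so $p'=2+O(2^{j-n})$ on the segment from $x_j$ to $z_j$. Therefore
\begin{align*}
e_{j+1}&=p(z_j)-p(x_j)+2t_j\\
&=\big(2+O(2^{j-n})\big)(e_j-t_j)+2t_j\\
&=\big(2+O(2^{j-n})\big)e_j+O(4^{-n}),
\end{align*}
where the last line uses $2^{j-n}t_j=4^{-n}w$.

In terms of $E_j=2^{2n-j}|e_j|$, we have found a constant $A$ such that $E_1\le A$ and
$$
E_{j+1}\le(1+A2^{j-n})E_j+A2^{-j}\qquad\text{whenever }1\le j<n\text{ and }E_j\le2^n.
$$
Let $n$ be so large that $2^n\ge2A\exp(A)$. Using $1+s\le\exp(s)$, induction on $j$ gives
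$$
E_j\le2A(1-2^{-j})\exp(A2^{j-n})\le2A\exp(A)\qquad\text{for }1\le j\le n,
$$
the last bound ensuring $E_j\le2^n$ at each step. Hence $z_j-x_j=e_j-t_j=O(2^{-n})$.
\end{proof}

\section{Construction of the Fatou disk}

\begin{defn}
For $n\ge1$ let $D_n$ be the vertical disk
$$
D_n=\{(2^{-n}w_0,z)\;:\;|z-1|^5<4^{-n}\}.
$$
\end{defn}

Fix $N$ such that $2^N>C^5$ and Lemma \ref{lem:shadow} holds for all $n\ge N$.

\begin{lemma}\label{lem:nested}
$F^n(D_n)\subset D_{2n}$ for all $n\ge N$.
\end{lemma}

\begin{proof}
A point of $D_n$ is mapped by $F^n$ to a point $(2^{-2n}w_0,z_n)$. Lemma \ref{lem:shadow}, with $w=w_0$ and $j=n$, gives
$|z_n-1|^5\le C^5\,2^{-5n}<4^{-2n}$.
\end{proof}

Set $D=D_N$ and $S=\{N,2N,4N,\dots\}$. Repeated use of Lemma \ref{lem:nested} gives
\begin{equation}\label{eq:returns}
F^{n-N}(D)\subset D_n\qquad\text{for all }n\in S.
\end{equation}
We also put $a_\ell=\Phi(2^{-\ell}w_0)$ for $\ell\ge0$. Then $a_0=1$, $p(a_{\ell+1})=a_\ell$ and $a_\ell\to0$.

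\begin{proof}[Proof of Theorem \ref{thm:main}, (i) and (ii)]
The disks $D_n$ shrink to $(0,1)$, and $F(0,1)=(0,0)$. By \eqref{eq:returns}, the maps $F^{n-N+1}$, $n\in S$, converge to $(0,0)$ uniformly on $D$. This is (i).

Every $m\ge1$ can be written as $m=n-N+j$ with $n\in S$ and $1\le j\le n$. By \eqref{eq:returns} and Lemma \ref{lem:shadow}, the set $F^m(D)\subset F^j(D_n)$ lies within $O(2^{-n})$ of $(0,a_{n-j})$. Thus the iterates are uniformly bounded on $D$, and $D$ is a Fatou disk by Montel's theorem. It also follows that the orbit of $D$ accumulates exactly at $(0,0)$ and at the points $(0,a_\ell)$. Each $a_\ell$ is an iterated preimage of the repelling fixed point $0$, so it lies in the Julia set of $p$. This is (ii).
\end{proof}

\begin{remark}
For a critical point of local degree $d$, the proof of Lemma \ref{lem:nested} would compare $C^d2^{-dn}$ with $2^{-4n}$. This explains the choice $d=5$. The degenerate maps of \cite{PV} include examples with $d=4$. Our estimate does not cover these, and Theorem \ref{thm:PV} does not require them.
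\end{remark}

\section{The disk is contained in the Julia set}

Peters and Vivas prove the corresponding statement for unicritical $p$. They note that normality would force the limit maps to be constant, and then show that the vertical derivative is unbounded along a nearby orbit. We show instead that a limit map would have nonzero horizontal derivative, which can be read off from Lemma \ref{lem:shadow}.

\begin{lemma}\label{lem:simple}
$\Phi'(w_0)\neq0$.
\end{lemma}

\begin{proof}
The critical points of $p$ are $1$ and $1/6$, and $p$ maps $[0,1]$ into $[0,1/2]$. Since $p^\ell(a_\ell)=1$, no $a_\ell$ with $\ell\ge1$ is critical. Differentiating $\Phi(w)=p^\ell(\Phi(2^{-\ell}w))$ gives
$$
\Phi'(w_0)=2^{-\ell}\,p'(a_1)\cdots p'(a_\ell)\,\Phi'(2^{-\ell}w_0),
$$
and the last factor is nonzero for large $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (iii)]
Suppose that the orbit of a point $(2^{-N}w_0,\zeta)\in D$ meets the Fatou set. This orbit is bounded, so the iterates are uniformly bounded near one of its points, and hence near $(2^{-N}w_0,\zeta)$. Thus there are a disk $B$ centered at $w_0$ and a constant $M$ such that
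\begin{equation}\label{eq:bounded}
\|F^m(2^{-N}w,\zeta)\|\le M\qquad\text{for all }w\in B,\ m\ge0.
\end{equation}
Constants may now depend on $B$ and $M$. For $n\in S$ define $h_n\colon B\to\CC$ by
$$
F^{n-N}(2^{-N}w,\zeta)=(2^{-n}w,h_n(w)).
$$
These holomorphic functions are bounded by $M$, so their derivatives are uniformly bounded near $w_0$.

Let $n\in S$ be large. Lemma \ref{lem:shadow}, applied to $D_{n/2}$, gives $|h_n(w_0)-1|\le C2^{-n/2}$. On the disk $|w-w_0|\le2^{-n/2}$ we therefore have $h_n(w)-1=O(2^{-n/2})$, and so $|h_n(w)-1|^5\le4^{-n}$. A second application of Lemma \ref{lem:shadow} yields
$$
|h_{2n}(w)-\Phi(w)|\le C2^{-n}\qquad\text{for }|w-w_0|\le2^{-n/2}.
$$
By Cauchy's estimate, $|h_{2n}'(w_0)-\Phi'(w_0)|\le C2^{-n/2}$.

By Montel's theorem a subsequence of $(h_n)_{n\in S}$ converges locally uniformly on $B$. Its limit $h$ satisfies $h(w_0)=1$ and $h'(w_0)=\Phi'(w_0)$, so it is nonconstant by Lemma \ref{lem:simple}. Hence $p(h(B))$ is an open neighborhood of $0$. For $w\in B$ and $m\ge0$ we have, along the subsequence,
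$$
\big(0,p^m(h(w))\big)=\lim_{n}F^{m+n-N}(2^{-N}w,\zeta).
$$
By \eqref{eq:bounded}, all iterates of $p$ are bounded by $M$ on $p(h(B))$. This contradicts Cauchy's estimate, since $(p^m)'(0)=2^m$.
\end{proof}

\end{document}
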